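\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Notation}[Theorem]{Notation}
\numberwithin{equation}{section}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\underline{\operatorname{Hom}}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\widehat{\operatorname{Ext}}{}}
\newcommand{\Sc}{\operatorname{Sc}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\He}{{\sf He}}
\newcommand{\M}{{\sf M}}
\newcommand{\OO}{\mathcal O}

\begin{document}

\title{The groups $\He$ and $\M_{24}$ vs $\Aut(\SL_3(3))$ in characteristic $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

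\begin{abstract}
We prove that the principal $3$-blocks of $\Aut(\SL_3(3))$, $\Aut(\M_{12})$, $\M_{24}$, the Held group $\He$ and $\Aut(\He)$ are all splendidly Rickard equivalent over $\mathbb Z_3$. We also realise over $\mathbb Z_3$ the equivalence of Koshitani and Okuyama between the principal blocks of $\M_{12}$ and $\SL_3(3)$. It follows that, for the $3$-fusion systems of $\SL_3(3)$ and $\Aut(\SL_3(3))$, the fusion system determines the principal block up to splendid Rickard equivalence.
\end{abstract}

\maketitle

\section{Introduction}

Brou\'e's conjecture predicts that a principal block with abelian defect group is determined, up to derived equivalence, by its fusion system. For the extraspecial group $P=3^{1+2}_+$ this fails. The principal $3$-blocks of $\mathrm{PSU}_3(3)$ and of its Borel subgroup have the same fusion system but non-isomorphic centres \cite{BZ17}. In that example $P$ is normal in the fusion system, and one may still hope for a positive answer when no non-trivial subgroup is normal.

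Isometries between principal blocks with defect group $P$ were studied by Usami \cite{Usa01} and by Narasaki and Uno \cite{NU09}. The Morita equivalence problem was studied by An and Eaton \cite{AE25}. Koshitani and Okuyama \cite[Theorem 1.1, Corollary 1.2]{KO26} constructed splendid Rickard equivalences over an algebraically closed field, one between the principal blocks of $\M_{12}$ and $\SL_3(3)$ and one between those of their automorphism groups. Our main result extends both.

\begin{Theorem}\label{Main}
In each of the following lists, the principal blocks over $\mathbb Z_3$ of the groups listed are splendidly Rickard equivalent:
\begin{enumerate}
\item[(i)] $\SL_3(3)$, $\M_{12}$;
\item[(ii)] $\Aut(\SL_3(3))$, $\Aut(\M_{12})$, $\M_{24}$, $\He$, $\Aut(\He)$.
\end{enumerate}
\end{Theorem}

For $\M_{12}$ and $\Aut(\M_{12})$ we use the module computations of \cite{KO26}, and only the coefficient ring is new. For $\M_{24}$ and $\He$ we know of no earlier derived equivalence over any ring. Here the centralisers of a central element of $P$ are $3{\cdot}\mathfrak A_6$, $3{\cdot}\mathfrak A_7$ and $P\rtimes C_4$, so local Morita equivalences are no longer available. Instead we glue local Rickard complexes following Rouquier \cite{Rou01}, and lift the resulting stable equivalences by Okuyama's method \cite{Oku97}.

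The classification of the finite simple groups gives the following.

\begin{Corollary}\label{Fusion}
Let $K$ be $\SL_3(3)$ or $\Aut(\SL_3(3))$, and let $G$ be any finite group with the same $3$-fusion system as $K$. Then the principal blocks of $\mathbb Z_3G$ and $\mathbb Z_3K$ are splendidly Rickard equivalent.
\end{Corollary}

\begin{Corollary}\label{HH}
In this situation the two blocks have isomorphic Hochschild cohomology as Gerstenhaber algebras. There is also a perfect isometry between them which commutes with the absolute Galois group of $\mathbb Q_3$.
\end{Corollary}

By \cite{RV04}, exactly four saturated fusion systems on $P$ have no non-trivial normal subgroup. Corollary~\ref{Fusion} settles two of them. The third is realised only by the Tits group, modulo normal $3'$-subgroups. The fourth is shared by ${\sf J}_4$, ${\sf Ru}$ and certain groups ${}^2F_4(q)$, and we do not settle that case.

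\section{Conventions and the plan of the paper}

Put $k=\mathbb F_3$ and $\OO=\mathbb Z_3$. Modules are right modules, and maps are written on the left. We write $P(S)$ for a projective cover, $U(S_1,\dots,S_n)$ for a uniserial module with head $S_1$, $\Ext^n$ for Tate extensions, and $\Sc(G,u)$ for the Scott module with vertex $u$. Simple modules are named by their dimensions. Characters, decomposition numbers and subgroups are taken from \cite{Atlas,Dec}. The simple modules in the principal blocks of $\SL_3(3)$, $\M_{12}$, their automorphism groups, $\M_{24}$ and $\He$ are all realised over $k$.

A trivial source module $V$ is identified with its lift to $\OO$, so it has a character. The dimensions of $\Hom$-spaces between such modules are inner products of characters. The Brauer quotient $V(u)$ is a module for $N_G(u)/u$. If $u=\langle z\rangle$, its Brauer character on $C_G(u)$ is $s\mapsto\chi_V(zs)$. The projective summands of $V(u)$ correspond to the summands of $V$ with vertex $u$ \cite{Bro85}. We use three further standard facts.

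\begin{enumerate}
\item[(F1)] Let $V$ be indecomposable, self-dual and not simple. A self-dual simple module in the head of $V$ occurs there fewer times than it occurs in $V$. Indeed it also lies in the socle, which is contained in the radical.
\item[(F2)] If $|G:G_0|=2$, $u\le G_0$ and $N_G(u)\not\le G_0$, then $\Sc(G,u){\downarrow}_{G_0}=\Sc(G_0,u)$. Indeed $\Sc(G,u)$ and its sign twist are non-isomorphic summands of $\Sc(G_0,u){\uparrow}^G$.
\item[(F3)] Let $|u|=3$, let $\Pi$ be a projective indecomposable module for $N_G(u)/u$, and let $T(\Pi)$ be its Green correspondent in $G$. Then
\[
\sHom(T(\Pi),V)\cong\Hom(\Pi,\hat H^0(u,V)),\qquad \Omega^2T(\Pi)\cong T(\Pi\otimes\delta_u),
\]
where $\delta_u$ is the character by which $N_G(u)$ acts on $u$.
\end{enumerate}

The values of a stable equivalence are taken without projective summands. A stable equivalence of Morita type is \emph{liftable} if it is induced by a two-sided tilting complex. Composites and inverses of liftable equivalences are liftable. So is any stable equivalence of Morita type between our algebras which sends all simple modules to simple modules \cite[Theorem 2.1]{Lin96}.

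Section 3 contains the general tools. In \S4 we construct stable equivalences from $\He$ to $\Aut(\SL_3(3))$ and to $\M_{24}$. In \S5 we show that it is enough to control five of the seven simple modules of $\He$. Their images are computed in \S\S6--8, and the results are proved in \S9.

\section{General tools}

Let $A$ be a symmetric $k$-algebra whose simple modules are absolutely simple, and let $I$ be a set of simple modules. Choose an idempotent $e$ with $eA\cong\bigoplus_{S\notin I}P(S)$, and call $\Lambda=eAe$ the \emph{corner} for $I$. Let $I^\perp$ be the class of modules with no member of $I$ in the head or the socle. For modules without projective summands, this means that all stable maps to and from members of $I$ vanish.

The first lemma is a form of Okuyama's method. The equivalences in it are perverse in the sense of \cite{CR13}.

\begin{Lemma}\label{tilt}
\begin{enumerate}
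\item[(i)] The functor $V\mapsto Ve$ is fully faithful on $I^\perp$, also for stable maps.
\item[(ii)] For each $n\in\mathbb Z$ there is a liftable stable equivalence $\Phi$, from $A$ to an algebra $A'$ of the same kind, with the following properties. The members of $\Phi(I)$ are simple, their corner $e'A'e'$ is $\Lambda$, and $\Phi(V)e'\cong\Omega_\Lambda^n(Ve)$ for $V\in I^\perp$.
\end{enumerate}
In particular $\Phi(V)$ is simple if $V\in I^\perp$ is indecomposable and $Ve\cong\Omega_\Lambda^{-n}(S)$ with $S$ simple.
\end{Lemma}

\begin{proof}
(i) The map $Ve\otimes_\Lambda eA\to V$ is onto, and the composition factors of its kernel lie in $I$. This gives full faithfulness. Projective covers of modules in $I^\perp$ lie in $\mathrm{add}(eA)\subseteq I^\perp$, which gives the stable version.

(ii) By iteration and duality we may assume $n=1$. For $S\in I$ let $Q_S$ be the projective cover of $P(S)eA$. The sum $T$ of $eA[1]$ and the complexes $Q_S\to P(S)$, placed in degrees $-1,0$, is a tilting complex \cite{Oku97}. The functor $\mathbf R\Hom(T,-)$ sends the members of $I$ to simple modules.

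The socle of $\Omega V$ contains no member of $I$. So this functor sends $(\Omega V)[1]$ to a module $V'$ with $V'e'=(\Omega V)e\cong\Omega_\Lambda(Ve)$. As $\Hom((\Omega V)[1],S)=0$ for $S\in I$, the projective summands of $V'$ lie in $\mathrm{add}(e'A')$. Hence $\Phi(V)e'\cong\Omega_\Lambda(Ve)$.
\end{proof}

The next lemma is in the spirit of \cite{Oku97,Rou01}. We state it over an algebraically closed field.

\begin{Lemma}\label{twoterm}
Let an indecomposable bimodule $M$ induce a stable equivalence of Morita type between non-simple blocks $A$ and $B$, and let $\mathcal K$ be a set of simple $A$-modules. Suppose that $S\otimes M$ is simple for $S\notin\mathcal K$, and let $I$ be the set of these simple modules. Suppose also that the modules $\Omega(S\otimes M)$, for $S\in\mathcal K$, have distinct simple socles outside $I$, and that all their other composition factors lie in $I$.

Let $U$ be the sum of those summands of the projective cover of $M$ whose heads are $S^*\otimes S'$ with $S\in\mathcal K$. Then $X=[U\to M]$ is a Rickard complex.
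\end{Lemma}

\begin{proof}
The complex $X_S=S\otimes X$ is $S\otimes M$ for $S\notin\mathcal K$, and $\Omega(S\otimes M)[1]$ for $S\in\mathcal K$. For $j\le0$ the space $\Hom(X_S,X_{S'}[j])$ vanishes unless $j=0$ and $S=S'$, when it has dimension one. The only case not immediate from the hypotheses is $S\notin\mathcal K$, $S'\in\mathcal K$, $j=0$. There the space is $\sHom(S,S')=0$.

Write $X\otimes X^*\simeq A\oplus E$, with $E$ a minimal self-dual complex of projective bimodules. The multiplicity of $P(S')^*\otimes P(S)$ in $E^j$ is $\dim\Hom(S,S'\otimes E[j])$, which is zero for $j\le0$. Self-duality gives $E=0$, and \cite[Theorem 2.1]{Ric96} applies.
\end{proof}

\begin{Lemma}\label{splendid}
Let $G$ and $G'$ share a Sylow $3$-subgroup $P$ and its fusion system. Let $X$ be a bounded complex of trivial source bimodules for the principal blocks over $k$, with vertices in $\Delta P$.
\begin{enumerate}
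\item[(i)] If $X(\Delta u)$ is a Rickard complex for the principal blocks of the centralisers whenever $1\ne u\le P$, then $X$ induces a stable equivalence.
\item[(ii)] If $X$ induces a liftable stable equivalence, then the principal blocks of $\OO G$ and $\OO G'$ are splendidly Rickard equivalent.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (i) is \cite[Theorem 5.6]{Rou01}. It gives $X\otimes X^*\simeq B_0(kG)\oplus E$, with $E$ a bounded complex of projective bimodules, and likewise on the other side.

For (ii), let $Y$ be a two-sided tilting complex lifting $X$. Truncate minimal projective resolutions of $X$ and $Y$ far to the left. The cones of the two maps from the truncations are isomorphic in the derived category, since both are the same shift of the same syzygy.

A morphism to a bounded complex of injectives is represented by a chain map. Hence $Y$ is isomorphic to a complex $X'$ obtained from $X$ by adding finitely many projective terms. For $X'$ the error terms $E$ are acyclic, hence contractible. So $X'$ is a splendid Rickard complex. It lifts to $\OO$ by \cite[Theorem 5.2]{Ric96}, which does not need a large residue field (compare \cite{KL18}).
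\end{proof}

\begin{Lemma}\label{order}
Let $L/\mathbb Q_3$ be a ramified quadratic extension, and let $\Gamma$ be a local $\OO$-order in $\mathbb Q_3^3\times L$. Suppose that $\Gamma$ is self-dual for a form $\sum c_ix_i+c\operatorname{Tr}(x_L)$, where $c_i,c\in\mathbb Q_3$, $v(c_i)=-3$ and $v(c)=-2$.

Then $\Gamma=\OO[\ell]$, where $\ell_i\in3\OO$ and $v(\ell_i-\ell_j)=1$ for $i\ne j$. The ideal $J=\{x: x_L=0\}$ has a generator whose three rational coordinates have valuation $1$. The rational coordinates of any element of $J$ are congruent modulo $9$.
\end{Lemma}

\begin{proof}
Let $\varpi\in L$ satisfy $\varpi^2=3a$ with $a\in\OO^\times$. The projection $\Gamma_L$ is $\OO[3^j\varpi]$ for some $j\geq0$. Its dual $\Gamma\cap L=3^{2-j}\varpi^{-1}\Gamma_L$ lies in $\Gamma_L$. So $j=0$ and $|\Gamma_L:\Gamma\cap L|=27$. Hence $J$ has index $27$ in the projection of $\Gamma$ to $\mathbb Q_3^3$.

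Choose $\ell\in\Gamma$ with $\ell_L=\varpi$. Then $\ell_i\in3\OO$, and $(\ell^2-3a)\Gamma\subseteq J$ also has index $27$. So $J=(\ell^2-3a)\Gamma$. The maximal ideal of $\Gamma$ is therefore $(3,\ell)$, and $\Gamma=\OO[\ell]$.

By self-duality, the derivative of the minimal polynomial of $\ell$ has valuation $3$ at each $\ell_i$. This gives $v(\ell_i-\ell_j)=1$. The last assertion follows from the description of $J$.
\end{proof}

\section{Standing notation and the stable equivalences}

\begin{Notation}
Put $G=\He$, $H_0=\SL_3(3)$ and $H=\Aut(H_0)$. Put $A=B_0(kG)$ and $B=B_0(kH)$.

The groups $G$, $\M_{24}$ and $H$ have the same fusion system on $P$ \cite{RV04}. Its outer automiser of $P$ is $D_8$. There is one class of radical subgroups $Q\cong C_3\times C_3$, with automiser $\GL_2(3)$. There are two classes of subgroups of order $3$, represented by $Z=Z(P)$ and by $R$. The centralisers are as follows.
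\[
\begin{array}{c|ccc}
&\He&\M_{24}&H\\\hline
C(Z)/Z&\mathfrak A_7&\mathfrak A_6&3^2{:}4\\
C(R)/R&L_3(2)&L_3(2)&\mathfrak S_3
\end{array}
\]
Let $\lambda_i=\lambda_1^i$ be the linear characters of $3^2{:}4$, and let $\varepsilon$ be the sign of $\mathfrak S_3$.

Let $D_Q\le D_8$ be the stabiliser of $Q$. Let $\sigma$ be the linear character of $D_8$ with kernel $D_Q$. It is the restriction of the sign character of $H$, which we also call $\sigma$. Let $\delta$ be the character of $D_8$ on $Z$, and let $\theta$ be the simple $D_8$-module of dimension two.

For $u\le P$ with $|u|\ge9$, we identify the groups $N(u)/O_{3'}(N(u))$ in our three groups, by the uniqueness of models \cite{BCGLO}. This matches the indecomposable trivial source modules in the principal blocks with vertex of order at least $9$. Let $V_\sigma$ and $V_\theta$ be those with vertex $P$ and Brauer quotients $\sigma$ and $\theta$. Let $V_{\rm St}$ be the one with vertex $Q$ whose Brauer quotient is the Steinberg summand $\mathrm{St}$ of the permutation module of $\GL_2(3)$ on four lines.
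\end{Notation}

\begin{Lemma}\label{glue}
Let $G'$ be $H$ or $\M_{24}$, and let $M=\Sc(G\times G',\Delta P)$. There is a complex $X=[W\to M]$ of trivial source bimodules, with vertices in $\Delta P$, which induces a stable equivalence. For $u=Z,R$, the complex $X(\Delta u)/u$ is that of Lemma~\ref{twoterm}, with the following data over $\bar k$.
\[
\begin{array}{cc|l|c}
G'&u&S\mapsto S\otimes M(\Delta u)&\mathcal K\\\hline
H&Z&k\mapsto\lambda_0,\ 10\mapsto\lambda_1,\ 10^*\mapsto\lambda_3,\ 13\mapsto(\lambda_2\,|\,\lambda_1\oplus\lambda_3\,|\,\lambda_2)&\{13\}\\
H&R&k\mapsto k,\ 7\mapsto\varepsilon&\{7\}\\
\M_{24}&Z&k\mapsto k,\ 13\mapsto4,\ 10\mapsto U(3,4,3'),\ 10^*\mapsto U(3',4,3)&\{10,10^*\}\\
\M_{24}&R&k\mapsto k,\ 7\mapsto7&\emptyset
\end{array}
\]
\end{Lemma}

\begin{proof}
By \cite[Theorem 1.3]{IK17}, $M(\Delta u)$ is the Scott module of $N(\Delta u)$ with vertex $\Delta N_P(u)$ for every fully normalised $u$, provided that all these Scott modules stay indecomposable on $\Delta u\,C(\Delta u)$. For $|u|\ge9$ the Scott module is $kZ(u)$, by the identification of models. It induces the identity equivalence. For $|u|=3$ the condition holds by (F2).

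Now let $u$ be $Z$ or $R$. Let $L$ be the Sylow normaliser in $C_G(u)$, so $L=P\rtimes C_4$ or $R\times\mathfrak S_3$. We identify it with the Sylow normaliser in $C_{G'}(u)$. Then $M(\Delta u)$ is a summand of $kC_G(u)\otimes_{kL}kC_{G'}(u)$.

The quotient $M(\Delta u)/u$ has no projective summand. Such a summand would lift to a projective summand of $M(\Delta u)$ over $C(\Delta u)/\Delta u$, because $u$ acts freely.

For $\mathfrak A_7$, $\mathfrak A_6$ and $L_3(2)$, restriction to the Sylow normaliser is a stable equivalence of principal blocks, since centralisers of non-trivial $3$-elements are $3$-nilpotent \cite{Bro94}. So $M(\Delta u)/u$ induces the composite of the two Green correspondences. These are well known \cite{Oku97,CR13} and give the table.

The modules $\Omega(S\otimes M(\Delta u))$ for $S\in\mathcal K$ have composition factors
\[
\lambda_2+2\lambda_0+\lambda_1+\lambda_3,\qquad \varepsilon+k,\qquad 3+4+k,\qquad 3'+4+k.
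\]
So Lemma~\ref{twoterm} applies.

Take the projective cover of $M(\Delta u)$ over $k[N(\Delta u)/\Delta u]$. Let $U_u$ be the sum of its summands lying over $\mathcal K$, and put $X_u=[U_u\to M(\Delta u)]$. The counit of $X_u$ is a map of complexes of free $ku$-modules. It is a quasi-isomorphism modulo the radical of $ku$, hence a quasi-isomorphism. The terms in degrees $\pm1$ are projective modulo $\Delta u$, so it is a homotopy equivalence. Thus $X_u$ is a Rickard complex for the centralisers.

Finally, $M(\Delta u)$ is a summand of $M{\downarrow}_{N(\Delta u)}$. Adjunction therefore gives maps $U_u{\uparrow}^{G\times G'}\to M$. Let $W$ be the principal block part of $U_Z{\uparrow}\oplus U_R{\uparrow}$. Then $X(\Delta u)=X_u$ for $u=Z,R$, and $X(\Delta u)=M(\Delta u)$ for $|u|\ge9$. Now apply Lemma~\ref{splendid}(i).
\end{proof}

\begin{Lemma}\label{image}
Let $V$ be an indecomposable trivial source $A$-module with vertex of order at least $9$, and let $V'$ be the matching module for $G'$. For $u=Z,R$ we have $V(u)\otimes M(\Delta u)=V'(u)\oplus(\mathrm{proj})$.

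Suppose that $V(u)\otimes X(\Delta u)\simeq[\Pi_u\to V'(u)]$, with $\Pi_u$ zero or projective indecomposable. Put $T_u=T(\Pi_u)$. Then in the stable category
\[
V\otimes X\cong\cone\big((\varphi_Z,\varphi_R):T_Z\oplus T_R\to V'\big),
\]
and $\varphi_u\neq0$ if $T_u\ne0$. Moreover, let $S$ be simple with $\dim\Hom(T_u,S)=1$. Then $\varphi_u$ may be replaced by any map $\psi$ having a non-zero composite with some map $V'\to S$.
\end{Lemma}

\begin{proof}
The fusion systems agree, so $(V\otimes X)(u)\cong V(u)\otimes_{kC_G(u)}X(\Delta u)$ equivariantly for every $u\le P$ (compare \cite[\S4]{Ric96}). Hence $V'$ is the only summand of a term of $V\otimes X$ with vertex of order at least $9$.

A map between summands with vertex $u$ is an isomorphism if its Brauer quotient at $u$ is one. Cancelling such pairs and discarding projective modules gives the cone. The cone is stably indecomposable, so $\varphi_u\ne0$.

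The cokernel of $\Pi_u\to V'(u)$ has composition factors only among the images of the simple modules outside $\mathcal K$. These do not occur in the head of $\Pi_u$. So every map $\Pi_u\to V'(u)$ factors through $\varphi_u(u)$. By (F3), $\psi=\varphi_u\alpha$ stably for some $\alpha\in\End(T_u)$. This $\alpha$ acts non-trivially on $\Hom(T_u,S)$, so it is an automorphism.
\end{proof}

We write $F$ and $F'$ for the stable equivalences induced by $X$ when $G'=H$ and $G'=\M_{24}$, respectively.

\section{The blocks of $\He$ and $\M_{24}$}

The simple modules in the principal blocks are
\[
\He:\ k,679,1275,3673,6172,6272,10879;\qquad \M_{24}:\ k,22,231,483,770,770^*,1243.
\]
All except $770$ and $770^*$ are self-dual. We need the following characters of $\He$. The last two rows give $\chi(zs)$, for $z$ generating $Z$ or $R$, as virtual Brauer characters of $\mathfrak A_7$ or $L_3(2)$.
\[
\begin{array}{c|cccc}
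\chi&680&1275&4352&6272\\\hline
\text{mod }3&k+679&1275&679+3673&6272\\
Z&k+13&2k+13&k+13&2k+10+10^*+13\\
R&-k&0&k+7&k+7
\end{array}
\]
The other non-trivial characters of the block have degree at least $10880$. For $\M_{24}$ we have, modulo $3$,
\[
23=k+22,\quad 253=22+231,\quad 1265=22+1243,\quad 1771=231+770+770^*,
\]
and $3520$ contains each simple module once.

\begin{Lemma}\label{TS}
Let $(S_1,S_2,S_3)$ be $(679,1275,3673)$ for $\He$, and $(22,483,1243)$ for $\M_{24}$.
\begin{enumerate}
\item[(i)] The Scott module with vertex $Q$ is $U(k,S_1,k)$, with character $1+680$, resp.\ $1+23$. Moreover $V_{\rm St}=S_2$.
\item[(ii)] The module $V_\sigma$ has character $680+4352$, resp.\ $23+1265$. Its head and socle are $S_1$, and its heart is $k\oplus S_3$.
\item[(iii)] For $\He$ we have $V_\theta=6272$. For $\M_{24}$, the module $V_\theta$ has character $253+1771$ and simple head $231$.
\end{enumerate}
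\end{Lemma}

\begin{proof}
(i) Let $K_1=S_4(4){:}2$, resp.\ $2^4{:}\mathfrak A_8$. The principal part of its permutation character is $1+680+1275$, resp.\ $1+23+483$ \cite{Atlas,BL96}. The group $K_1$ has Sylow subgroup $Q$, with automiser $D_8$. So the Brauer quotient at $Q$ of this principal part is $k_{D_8}{\uparrow}^{\GL_2(3)}=P(k)\oplus\mathrm{St}$. The two summands with vertex $Q$ have dimensions divisible by $3$, and this determines their characters.

(ii) Let $K_2=2^2{\cdot}L_3(4){:}\mathfrak S_3$, of index $8330$, resp.\ $L_3(4){:}\mathfrak S_3$, of index $2024$. The principal part of its permutation character is $1+680+1275+4352$, resp.\ $1+23+483+1265$ \cite{Atlas,BL96}.

A Sylow subgroup of $K_2''$ has automiser $Q_8.\mathfrak S_3=\GL_2(3)$ in $K_2$, so we may take it to be $Q$. Hence $K_2$ induces $D_Q$ on $P$, and its sign character restricts to the determinant of $\GL_2(3)$. The Brauer quotients at $P$ of $k_{K_2}{\uparrow}$ and $\mathrm{sgn}{\uparrow}$ are therefore $k\oplus\sigma$ and $\theta$.

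We have $\dim V_\sigma\equiv1\pmod 3$, and $V_\sigma$ is not a Scott module. So its character is the stated one, possibly with $S_2$ added. By (F1) its head is $S_1$, whence $\dim\End(V_\sigma)\le2$. This excludes $S_2$. The heart is self-dual with factors $k$ and $S_3$, so it is semisimple.

(iii) For $\He$, the module $V_\theta$ has dimension at most $8330$, and its character does not contain $1$. Let $a$ be the multiplicity of $680$, and let $c\le1$ be the total multiplicity of $4352$ and $6272$. Then $V_\theta(R)$ has Brauer character $c(k+7)-ak$ and dimension $\equiv2\pmod3$. So $c=1$ and $a=0$.

If $4352$ occurred, then by (F1) the head would consist of copies of $1275$. This is impossible, as $4352$ is not a constituent of $P(1275)$. So the character is $6272+b\cdot1275$ with $b\le1$, and (F1) gives $b=0$.

For $\M_{24}$, the module $\mathrm{sgn}{\uparrow}$ is the third exterior power of the natural permutation module, with character $253+1771$. It equals $V_\theta$, because $\dim V_\theta\equiv2\pmod 3$.

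On $\M_{22}$ the character $770$ restricts to $210+280+\overline{280}$. Its composition factors have dimensions $210$, $49$ and $231$. The permutation module of $\M_{22}$ on $22$ points is $k\oplus21$. Hence $770$ and $770^*$ have no non-zero $L_3(4)$-fixed vector, and they are not in the head of $V_\theta$. Now use (F1).
\end{proof}

\begin{Lemma}\label{five}
Let $C$ be a symmetric $k$-algebra with seven simple modules, all absolutely simple. A stable equivalence of Morita type from $A$ to $C$ is liftable if it sends $k$, $679$, $1275$, $3673$ and $6272$ to simple modules.
\end{Lemma}

\begin{proof}
Let $I$ consist of these five modules, and let $\Lambda=eAe$ be its corner. The two remaining projective modules have characters
\begin{align*}
P(6172)&=13720+23324,\\
P(10879)&=10880+20825+21504+21504'+23324.
\end{align*}
So $\Lambda$ has Cartan matrix $\left(\begin{smallmatrix}2&1\\1&5\end{smallmatrix}\right)$.

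The two characters of degree $21504$ are conjugate, with field $\mathbb Q(\sqrt{21})$. The other three constituents of $P(10879)$ are rational of $3'$-degree. By Lemma~\ref{order}, $\End(P(10879))\cong k[t]/(t^5)$. As $\Lambda$ is symmetric, the composites of the two arrows between its vertices span the two socles. So $\Lambda$ is a Brauer tree algebra with two edges and multiplicity $4$. It is stably equivalent to the symmetric Nakayama algebra with two simple modules and Loewy length $9$ \cite{Ric89}.

Call two modules an \emph{orthogonal pair} if each has stable endomorphism ring $k$ and there are no non-zero stable maps between them. Over the Nakayama algebra, the members of such a pair have length $1$, $2$, $7$ or $8$.

The lengths cannot both lie in $\{2,7\}$. Indeed, after applying $\Omega$, one member $V$ has length $2$. For every $V'$ of length $2$ we have $\sHom(V,V')\ne0$, and also $\sHom(V,\Omega V')\cong\sHom(V',V)^*\ne0$. So every orthogonal pair meets the single $\Omega$-orbit formed by the modules of lengths $1$ and $8$.

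Let $V_1,V_2\in I^\perp$ correspond to the other two simple $C$-modules. By Lemma~\ref{tilt}(i), $V_1e$ and $V_2e$ form an orthogonal pair. So do the simple $\Lambda$-modules. We may therefore assume that $V_1e$ lies in the $\Omega$-orbit of a simple module, and Lemma~\ref{tilt} makes $V_1$ simple.

The corner for the six simple modules now matched is $k[t]/(t^5)$ or $k[t]/(t^2)$. Over it, only $k$ and $\Omega k$ have stable endomorphism ring $k$. A second application of Lemma~\ref{tilt} makes $V_2$ simple too.
\end{proof}

\section{PIMs over $B$}

In this section modules are $\OO H$-lattices, and heads and composition factors refer to their reductions modulo $3$. A prime denotes tensoring with $\sigma$. The simple $B$-modules are $k,k',7,7',6,12,30$, and all are self-dual. We write ordinary characters in brackets. The projective characters are
\begin{align*}
P(k)&=[1]+[26]+[32]+[52]+2[39],\\
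P(7)&=[13]+[26]+[32^\circ]+[52]+[39],\\
P(6)&=[13]+[13']+[26]+[26']+[32^\circ]+[52],\\
P(12)&=[12]+[12']+[26]+[26']+[32^\circ],\\
P(30)&=[32]+[52]+[39]+[39'],
\end{align*}
together with the twists $P(k')$ and $P(7')$. The characters $[12]$ and $[12']$ are conjugate, with field $\mathbb Q(\sqrt3)$. The others take values in $\mathbb Q_3$.

By \cite[Theorems 1, 2]{Kos87}, the quiver of $B$ consists of the hexagon
\[
k\ \text{---}\ 7\ \text{---}\ 6\ \text{---}\ 7'\ \text{---}\ k'\ \text{---}\ 30\ \text{---}\ k,
\]
an edge $6\ \text{---}\ 12$, and a loop at $12$. Each edge stands for one arrow in each direction. We choose the arrows on the two halves of the hexagon to be $\sigma$-twists of each other. Every map between projective indecomposable lattices is a linear combination of paths. We name four arrows:
\[
h:P(6)\to P(12),\quad c:P(6)\to P(7'),\quad b:P(7')\to P(k'),\quad f:P(30)\to P(k').
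\]
The reverse arrows are $h^*,c^*,b^*$. Put $g=bc$ and $\pi=hc^*$. Lemma~\ref{order} applies to $\Gamma=\End(P(12))$, and we keep its notation $\ell$ and $J$.

Let $\chi$ be one of $[26],[26'],[32^\circ],[52]$, and let $S,S'$ be composition factors of $\chi$. The $\chi$-components of the maps $P(S)\to P(S')$ form a lattice of rank one. Let $v_\chi$ be the valuation relative to a generator of this lattice. Let $d$ be the distance from $S$ to $S'$ in the subgraph on the composition factors of $\chi$.

\begin{Lemma}\label{paths}
\begin{enumerate}
\item[(i)] A path of length $l$ in this subgraph which avoids the loop has $v_\chi=(l-d)/2$. The maps supported on $\chi$ alone are exactly the elements of the $\chi$-component with $v_\chi\ge3-d$.
\item[(ii)] For $S\ne12$, the $\Gamma$-module $\Hom(P(S),P(12))$ is generated by a shortest path.
\item[(iii)] We have $hc^*c=-yh$, where $y\in\Gamma$ is a unit times $\ell-\ell_{[26]}$.
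\item[(iv)] The cokernel of $h$ is a lattice with character $[12]+[12']$. The quotient $P(12)/(\im y+\im\pi)$ is a lattice with character $[26]$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $m_\chi(S,S')$ be the valuation of the product of generators in the two directions. The block is self-dual for the form $\sum\chi(1)\chi/|H|$. So the maps supported on $\chi$ are those with $v_\chi\ge3-m_\chi$. In particular $m_\chi=3$ when the Cartan invariant of $S$ and $S'$ is $1$.

This applies to $(k,12)$ in $[26]$, to $(k',12)$ in $[26']$, and to $(6,30)$ in $[52]$. In the last case both half-hexagons are generators, by $\sigma$-symmetry. Every edge has $m_\chi\ge1$. So every edge has $m_\chi=1$ for these three characters, and the whole hexagon has valuation $3$. This proves (i) for them.

The element $hh^*\in J$ has valuation $1$ on $[26]$, so it generates $J$. In particular it has valuation $1$ on $[32^\circ]$. If $\varphi:P(6)\to P(12)$, then $\varphi h^*\in J=\Gamma hh^*$, so $\varphi\in\Gamma h$. This is (ii) for $S=6$.

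Hence $hc^*c=-yh$ for some $y\in\Gamma$. This $y$ vanishes on $[26]$ and has valuation $1$ on $[26']$, which gives (iii). So $y$, and with it $c^*c$, has valuation $1$ on $[32^\circ]$. By symmetry (i) holds for $[32^\circ]$.

For $S=7,7'$, both lattices in (ii) have index $3$ in the sum of their two projections. For the remaining $S$ the rank is at most one. This proves (ii).

Since $\Gamma=\OO[y]$, we have $\Gamma h\subseteq h\End(P(6))$. So the cokernel of $h$ has only the composition factor $12$, and it is given by $\Gamma/J$. By (ii), the second quotient in (iv) is cyclic over $\Gamma/(y)=\OO$ at each of $12,6,7,k$, and it vanishes at the other vertices. It maps onto a lattice with character $[26]$, so it equals that lattice.
\end{proof}

For $H$ we have $V_\sigma=k'$. Put $\Theta=V_\theta$ and $\Sigma=\Sc(H,Q)$. The modules $V_{\rm St}$, $\Theta$ and $\Sigma$ are summands of modules induced from the parabolic subgroup $N_H(Q)=N_{H_0}(Q)$, namely from $k$, $\det$ and $P(k)$. Their characters are
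\[
V_{\rm St}=[12]+[12'],\quad \Theta=[13]+[13'],\quad \Sigma=[1]+[1']+[12]+[12']+[26]+[26'].
\]
By (F1), $V_{\rm St}$ has simple head $12$, and $\Theta$ has simple head $6$. In particular $V_{\rm St}=\operatorname{coker}h$.

The structure of $\Sc(H_0,Q)$ is known (\cite[(1.17)]{Kos87}, \cite[Lemma 7.3]{KO26}), and $\Sigma$ is induced from it. Thus $\Sigma$ has head $k\oplus k'\oplus12$. The image of $P(k')$ in its projective cover contains $7'$, and the image of $P(12)$ contains $7$ and $7'$.

Finally put
\[
T=\Sc(H,Z)\otimes\sigma,\quad T^\circ=\Omega^2T,\qquad Y=\Sc(H,R)\otimes\sigma,\quad Y^\circ=\Omega^2Y.
\]
By (F3), $T$ and $T^\circ$ are the two modules $T(\Pi)$ with $\Pi{\downarrow}_{C_H(Z)}=P(\lambda_2)$. Likewise $Y$ and $Y^\circ$ are the two with $\Pi{\downarrow}_{C_H(R)}=P(\varepsilon)$. All four are self-dual.

\begin{Lemma}\label{periodic}
These modules have the following characters and heads.
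\[
\begin{array}{c|l|l}
T&[1']+[12]+[12']+[26']+[39']&k'\oplus12\\
T^\circ&[13]+[13']+[52]+[39]&6\oplus30\\
Y&[1']+[32]+[39']&k'\\
Y^\circ&[13']+[32^\circ]&7'
\end{array}
\]
For a suitable choice of the arrows $b$ and $f$, there are exact sequences
\begin{gather*}
0\to Y^\circ\to P(7')\xrightarrow{\ b\ }P(k')\to Y\to0,\\
0\to T^\circ\to P(6)\oplus P(30)\xrightarrow{\left(\begin{smallmatrix}g&f\\h&0\end{smallmatrix}\right)}P(k')\oplus P(12)\to T\to0.
\end{gather*}
\end{Lemma}

\begin{proof}
We begin with $H_0$, whose simple modules we mark with an index $0$. The permutation character on $13{:}3$ is $1+13+27+39$ plus the four characters of degree $16$. The Brauer quotient at $R$ is the regular $\mathfrak S_3$-module, so there are two summands with vertex $R$.

In the principal block, only $k$ and $7_0$ have non-zero vectors fixed by an element of order $13$, and each has one such line. So the two summands have simple heads $k$ and $7_0$. Their dimensions are divisible by $9$, so their characters are $1+16+16+39$ and $13+16+16$. With (F2) and (F3), this gives the assertions on $Y$ and $Y^\circ$.

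Take $Z$ to be the root subgroup for $e_1-e_3$, and $D_Q$ to be the diagonal subgroup. In each simple module of the principal block, consider the fixed space of $\mathrm{diag}(-1,1,-1)$. It has only the weights $0,\pm2$ for the root subgroup $\SL_2$, so it is a sum of trivial and Steinberg modules. If $m$ denotes weight multiplicity, the number of trivial summands of weight $(i,j,i)$ is $m(i,j,i)-m(i+1,j,i-1)$.

The modules $3_0,6_0,7_0,15_0$ have highest weights $(1,0,0)$, $(2,0,0)$, $(2,1,0)$, $(3,1,0)$. Here $m(1,1,1)=1$ in $7_0$, and $m(1,2,1)=2$ in $15_0$. So the part of $\hat H^0(Z,S)$ on which $D_Q$ acts by $1$ or $\delta$ is
\[
1\ \text{ for }k,6_0,6_0^*;\qquad \delta\ \text{ for }3_0,3_0^*,15_0,15_0^*;\qquad 0\ \text{ for }7_0.
\]
By (F3) this gives the heads of $T$ and $T^\circ$, and hence the terms of the second sequence.

Next count the Steinberg summands whose highest weight is trivial on $D_Q$. This shows that the projective part of $k_{ZD_Q}{\uparrow}^{H_0}$ in the principal block is $P(6_0)\oplus P(6_0^*)\oplus P(15_0)\oplus P(15_0^*)$. The module $27$ occurs four times. So
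\[
\dim T=468-108-162-108=90.
\]
The exact sequence determines the difference of the characters of $T$ and $T^\circ$, and this dimension then determines both.

It remains to identify the maps. As $Y$ has no factor $6$, the middle map of the first sequence has valuation $0$ on $[52]$ and $[26']$. So we may take it as $b$.

Write the matrix of the second sequence as $\left(\begin{smallmatrix}g_1&f_1\\h_1&0\end{smallmatrix}\right)$. As $T$ has no factor $k$, we have $v_{[52]}(f_1)=0$, and we take $f=f_1$. As $T$ has no factor $7$, we have $v_{[26]}(h_1)=0$, and we may assume $h_1=h$ by Lemma~\ref{paths}(ii).

By Lemma~\ref{paths}(i), the maps $P(6)\to P(k')$ supported on $[52]$ factor through $f$, and those supported on $[26']$ factor through $h$. These two kinds of maps span a sublattice of index $3$, and $g$ generates the quotient. Since $T$ is indecomposable, $g_1$ is not in this sublattice. A change of basis now gives $g_1=g$.
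\end{proof}

From now on let $I=\{k,7\}$, with corner $\Lambda=eBe$. We use the same letters for the lifts to $\OO$.

\begin{Lemma}\label{Xi}
Let $\Xi$ be the pure sublattice of $P(k')$ with character $[52]$. Then $g(\ker h)\subseteq\Xi\subseteq\im f$ and $g(\ker h)e=\Xi e$. The kernel of $(g,h):P(6)\to P(k')\oplus P(12)$ is $\Theta$, and $c$ is non-zero on $\Theta$ modulo $3$.
\end{Lemma}

\begin{proof}
The lattice $\ker h$ has character $[13]+[13']+[52]$. So $g(\ker h)\subseteq\Xi$, and $\ker(g,h)$ is the pure sublattice with character $[13]+[13']$. This is $\Theta$, which has simple socle $6$.

By Lemma~\ref{paths}(i), $\Xi$ is the image of the path from $P(7)$ through $P(k)$ and $P(30)$ to $P(k')$. Hence $\Xi\subseteq\im f$.

At the vertices $30,6,7',k'$, the lattice $\Xi$ is given by $v_{[52]}\ge2,1,2,3$, respectively. A shortest path $P(30)\to P(6)$ lands in $\ker h$, and its composite with $g$ has valuation $2$.

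Now let $a$ be the $[32^\circ]$-coordinate of $h^*h$, so that $v(a)=1$. By Lemma~\ref{order}, $h^*h-a$ is divisible by $9$ on $[26]$ and $[26']$. Subtract from it suitable multiples of the two closed paths of length $4$ through $k$ and through $k'$. This gives $\eta\in\End(P(6))$ with $h\eta=0$ and $v_{[52]}(\eta)=1$. The maps $g\eta$, $g\eta c^*$ and $g\eta c^*b^*$ have valuations $1$, $2$ and $3$. Hence $g(\ker h)e=\Xi e$.

Modulo $3$ there is a non-zero map $\Theta\to P(7')$, and it extends to $P(6)$. Paths through $P(k')$ vanish on $\Theta$, and $\End(P(6))$ preserves $\Theta$. So $c$ cannot vanish on $\Theta$ modulo $3$.
\end{proof}

\section{The images $F(1275)$, $F(6272)$, $F(679)$ and $F(3673)$}

\begin{Lemma}\label{cones}
We have $F(k)=k$ and
\begin{align*}
F(1275)&=\cone(T\to V_{\rm St}),&F(\Sc(G,Q))&=\cone(T\to\Sigma),\\
F(V_\sigma)&=\cone(T\oplus Y\to k'),&F(6272)&=\cone(T^\circ\oplus Y^\circ\to\Theta).
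\end{align*}
\end{Lemma}

\begin{proof}
We apply Lemma~\ref{image}. The case of $k$ is immediate.

Let $V$ be $1275$, $\Sc(G,Q)$ or $6272$. By \S5 and Lemma~\ref{glue}, the module $V(Z)\otimes M(\Delta Z)$ has dimension $6$, $6$ or $8$. So it has no projective summand. As $13$ occurs once in $V(Z)$, the module $\Pi_Z$ restricts to $P(\lambda_2)$.

For $V=V_\sigma$, composition factors show that $V(Z)\otimes M(\Delta Z)=\lambda_2\oplus P(\lambda_2)$. The term in degree $-1$ is $P(\lambda_2)^2$. One copy cancels, because $\lambda_2$ does not occur in the cohomology in degree $0$. So again $\Pi_Z$ restricts to $P(\lambda_2)$.

At $R$ the Brauer quotients of $1275$ and $\Sc(G,Q)$ vanish. Those of $V_\sigma$ and $6272$ are $7$ and $k\oplus7$, so in these two cases $\Pi_R$ restricts to $P(\varepsilon)$.

Finally, the maps $\varphi_u$ are non-zero. The characters in Lemma~\ref{periodic} therefore decide between $T$ and $T^\circ$, and between $Y$ and $Y^\circ$.
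\end{proof}

The modules $T,T^\circ,Y,Y^\circ$ have complete projective resolutions in $\mathrm{add}(eB)$. This has two consequences.

First, all their Tate extensions with members of $I$ vanish, in both directions. So each cone above has the same Tate extensions with $I$ as its target. In particular $F(1275)$, $F(V_\sigma)$ and $F(6272)$ lie in $I^\perp$.

Secondly, if the target has no member of $I$ in its head, then multiplication by $e$ turns the cone into the corresponding cone in the stable category of $\Lambda$.

\begin{Lemma}\label{w}
$F(1275)e\cong\Omega_\Lambda^{-3}(30)$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{image} we may use the natural surjection $T\to\operatorname{coker}h=V_{\rm St}$. Its kernel is $P(k')/(\im f+g(\ker h))$, which equals $\operatorname{coker}f$ by Lemma~\ref{Xi}. So there is an exact sequence
\[
0\to\ker f\to P(30)\to P(k')\to T\to V_{\rm St}\to0 .
\]
The lattice $\ker f$ has character $[39]$, with composition factors $2k+7+30$. Hence $(\ker f)e$ reduces to the simple module $30$.
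\end{proof}

\begin{Lemma}\label{x}
$F(V_\sigma)e\cong\Omega_\Lambda^{-3}(\Theta e)$ and $F(6272)e\cong\Omega_\Lambda^{-3}(k')$.
\end{Lemma}

\begin{proof}
The kernel of $P(k')\to[1']$ is $\im f+\im b$. It contains $[39']$ twice, so $\im f\cap\im b\subseteq\Xi$. Let $N$ be the kernel of $(f,b):P(30)\oplus P(7')\to P(k')$. It is the second syzygy of $k'$.

Lift the natural map $T\oplus Y\to k'$ along the sequences of Lemma~\ref{periodic}. This gives
\[
\rho:T^\circ\oplus Y^\circ\to N,\qquad ((t,x),v)\mapsto(x,ct+v).
\]
Its kernel is $\Theta$, embedded by $t\mapsto((t,0),-ct)$.

Let $(x,v)\in Ne$. Then $fx\in\Xi e$, so by Lemma~\ref{Xi} there is $t\in(\ker h)e$ with $gt=-fx$. Now $(t,x)\in T^\circ$ and $v-ct\in Y^\circ$. Thus $\rho$ is onto after multiplication by $e$, and we obtain a triangle
\[
\Theta e\to(T^\circ\oplus Y^\circ)e\to\Omega_\Lambda^2(k')\to\Omega_\Lambda^{-1}(\Theta e).
\]
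Applying $\Omega_\Lambda^{-2}$ gives the first assertion.

All simple $B$-modules are self-dual, so we may dualise this triangle. We obtain a map $T^\circ\oplus Y^\circ\to\Theta$ whose cone over $\Lambda$ is $\Omega_\Lambda^{-3}(k')$. Its first component is onto. Its second component is non-zero by Lemma~\ref{Xi}, and $\dim\Hom(Y^\circ,\Theta)=1$. By Lemma~\ref{image}, this map computes $F(6272)$.
\end{proof}

\begin{Lemma}\label{p}
We have $F(679)\in I^\perp$ and $F(679)e\cong\Omega_\Lambda^{-3}(6)$. Moreover
\[
\Ext^1(F(679),7)=\Ext^1(7,F(679))=0.
\]
\end{Lemma}

\begin{proof}
Let $\alpha:P(k')\to\Sigma$ and $\beta:P(12)\to\Sigma$ be components of the projective cover. The lattice $\Hom(P(7'),\Sigma)$ has rank one, and it is generated by $\alpha b$ and also by $\beta\pi$. Scale $\alpha$ so that $\alpha b=\beta\pi$.

Then $\alpha f=0$, and $\alpha g+\beta yh=\beta(hc^*c+yh)=0$. So $(\alpha,\beta y)$ defines a map $\psi:T\to\Sigma$. By Lemma~\ref{image}, applied with $S=k'$, this map computes $F(\Sc(G,Q))$.

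Let $\Sigma_0$ be the kernel of $\Sigma\to[1]$. The quotient $\Sigma/(\im\alpha+\im\beta)$ has head $k$ and has no factor $7$ or $30$. So $\im\alpha+\im\beta=\Sigma_0$. Hence $(\beta,\psi):P(12)\oplus T\to\Sigma_0$ is onto. Let $K$ be its kernel. The radical $U(679,k)$ of $\Sc(G,Q)$ then has image
\[
F(U(679,k))=\cone(T\to\Sigma_0)=\Omega^{-1}K.
\]
Define
\begin{align*}
\kappa&:P(7')\oplus P(12)\to K,& (v,s)&\mapsto\big(-\pi v-ys,\ \overline{(bv,s)}\big),\\
\iota&:P(6)\to P(7')\oplus P(12),& t&\mapsto(ct,ht),
\end{align*}
where the bar denotes the class in $T$. Then $\kappa\iota=0$.

We claim that $\kappa$ is onto. The projection of $K$ to $T$ lies in $\ker(T\to[1'])$, and $\im\kappa$ projects onto this kernel. So $\operatorname{coker}\kappa$ is a quotient of $\ker\beta$, which has character $[32^\circ]$.

The projection of $K$ to $P(12)$ lies in the pure sublattice without $[26]$. By Lemma~\ref{paths}(iv), $\im\kappa$ projects onto this sublattice. So $\operatorname{coker}\kappa$ is also a quotient of $\ker\psi$, which has character $[39']$.

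The only composition factor common to $[32^\circ]$ and $[39']$ is $7'$. Now $Y^\circ=\ker b$ has a factor $12$. So modulo $3$ it admits a non-zero map to $P(12)$, which extends to $P(7')$. By Lemma~\ref{paths}(ii), $\pi$ is non-zero on $Y^\circ$ modulo $3$. Since $Y^\circ$ has simple head $7'$, the sublattice $\kappa(Y^\circ)$ of $\ker\beta$ contains a generator of the $7'$-component of $\ker\beta$. This proves the claim.

The character of $\ker\kappa$ is $P(6)-[13]$, so $(\ker\kappa)e$ has rank one less than $P(6)e$. The lattices $h(P(6))$ and $g(\ker h)e=\Xi e$ are pure. Therefore the kernel of $(g,h)$ on $P(6)e$ modulo $3$ is the reduction of $\Theta e$, which has length $3$.

By Lemma~\ref{Xi}, the image of $\Theta$ under $c$ modulo $3$ has head $6$ and socle $7'$. So modulo $3$ the kernel of $\iota$ on $P(6)e$ has length at most one. It follows that $\iota(P(6)e)=(\ker\kappa)e$, and that $\Omega_\Lambda^2(Ke)$ is the simple module $6$.

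From here on we work modulo $3$. The heads of $\Sigma_0$ and $K$ do not contain $7$. So $\Ext^n(F(U(679,k)),7)=0$ for $n=0,1$. Since $\Ext^{n-1}(k,7)=0$ for these $n$, we get $\Ext^n(F(679),7)=0$ for $n=0,1$.

Now $F(679)=\cone(T\to\Sigma_0/k)$, and $\Sigma_0/k$ is self-dual. So the same vanishing holds with the arguments exchanged. Stable maps between $F(679)$ and $k=F(k)$ vanish as well. Hence $F(679)\in I^\perp$, and $F(679)e\cong\Omega_\Lambda^{-1}(Ke)\cong\Omega_\Lambda^{-3}(6)$.
\end{proof}

\begin{Lemma}\label{Hlift}
The stable equivalence $F$ is liftable.
\end{Lemma}

\begin{proof}
Let $\Phi$ be given by Lemma~\ref{tilt} for $I=\{k,7\}$ and $n=3$. By Lemmas~\ref{cones}--\ref{p}, the functor $\Phi F$ sends $k$, $679$, $1275$ and $6272$ to simple modules. Moreover $\Phi F(V_\sigma)e'\cong\Theta e$ has length $3$.

The stably non-zero maps $679\to V_\sigma\to679$ are sent to an injection and a surjection. So $\Phi F(k\oplus3673)$ is stably isomorphic to the resulting subquotient of $\Phi F(V_\sigma)$. Hence $\Phi F(3673)e'$ has length at most one.

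The groups $\Ext^n$ between $F(679)$ and $7$ vanish in both directions for $n=-1,0,1$, by Lemma~\ref{p} and Tate duality. Since $F(V_\sigma)\in I^\perp$, there are no non-zero stable maps between $F(3673)$ and $7$. There are none between $F(3673)$ and $k=F(k)$ either. So $\Phi F(3673)$ lies in $\Phi(I)^\perp$, and it is therefore simple. Now apply Lemma~\ref{five}.
\end{proof}

\section{The images in the principal block of $\M_{24}$}

\begin{Lemma}\label{Mlift}
The stable equivalence $F'$ is liftable.
\end{Lemma}

\begin{proof}
Let $V$ be $k$, $\Sc(G,Q)$, $1275$ or $V_\sigma$. Then $V(Z)$ has no factor $10$ or $10^*$. The module $V(Z)\otimes M(\Delta Z)$ has dimension $1$, $6$, $6$ or $10$, which is the dimension of $V'(Z)$. At $R$ the local equivalence is a Morita equivalence. So $F'(V)=V'$ by Lemma~\ref{image}. Removing heads and socles as in Lemma~\ref{Hlift}, and using Lemma~\ref{TS}, we get
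\[
F'(k)=k,\qquad F'(679)=22,\qquad F'(1275)=483,\qquad F'(3673)=1243.
\]

For $V=6272$, the module $V(Z)\otimes M(\Delta Z)$ has dimension $26$, again that of $V'(Z)$. Hence $F'(6272)=\cone(T_1\to V_\theta)$. Here $T_1=T(\Pi)$, and $\Pi$ restricts to $P(3)\oplus P(3')$ on $\mathfrak A_6$. By (F3), $\Omega^2T_1\cong T_1$.

Consider the module induced from $21\otimes\mathrm{sgn}$ on $\M_{22}{:}2$, where $21$ is the summand of the permutation module on $22$ points. It is a relatively $Z$-projective trivial source module with character $252+253+1771+3520$. Its principal part $253+1771+3520$ has no projective summand, because every projective character of the block contains $5313$. Its Brauer quotient at $Z$ has Brauer character $10+(8+8')+10$, which is that of $\Pi$. So this principal part is $T_1$.

On $\M_{22}{:}2$ we have $22=\mathrm{sgn}+21$, and $231=\wedge^2 22=(21\otimes\mathrm{sgn})+210$. The modules $770$ and $770^*$ have no factor of dimension $21$. By (F1), $483$ and $1243$ are not in the head of $T_1$. So Frobenius reciprocity shows that $T_1$ has simple head $231$.

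Let $I_1$ consist of the six simple modules other than $231$, with idempotent $e_1$. All terms of the complete resolution of $T_1$ are $P(231)$. By Lemma~\ref{TS}(iii), it follows that $F'(6272)\in I_1^\perp$.

The space $\Hom(T_1,V_\theta)$ has dimension $2$. The non-surjective maps have image in the socle, so they form a line. By Lemma~\ref{image} we may therefore take the map $T_1\to V_\theta$ to be onto. Its kernel has character $3520$, which contains $231$ exactly once. So $F'(6272)e_1$ is $\Omega^{-1}$ of a simple module.

Lemma~\ref{tilt}, applied to $I_1$ with $n=1$, makes this fifth image simple and keeps the other four simple. Now apply Lemma~\ref{five}.
\end{proof}

\section{Proofs of the results}

\begin{proof}[Proof of Theorem~\ref{Main}]
The principal blocks of $\He$, $H$ and $\M_{24}$ over $\OO$ are splendidly Rickard equivalent, by Lemmas~\ref{glue}, \ref{Hlift}, \ref{Mlift} and \ref{splendid}(ii).

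The group $D_8$ is the full stabiliser in $\GL_2(3)$ of the two radical maximal subgroups of $P$. So $\Aut(\He)=\He\cdot C_{\Aut(\He)}(P)$. By \cite{Alp76}, multiplication by the block idempotent is an isomorphism between the principal blocks of $\He$ and $\Aut(\He)$. This map is defined over $\OO$, and it gives a splendid Morita equivalence.

For $\M_{12}$ we use the following results from \cite[Lemmas 4.10, 6.1, 6.3, 7.6, 8.4]{KO26}. The module $M_0=\Sc(\M_{12}\times H_0,\Delta P)$ induces a stable equivalence $F_0$ of Morita type, compatible with the outer automorphisms, and:
\begin{itemize}
\item $F_0$ sends $k,34,15,15^*$ to $k,7_0,15_0,15_0^*$;
\item $\Omega F_0(10)=U(k,7_0,3_0,6_0)$;
\item $\Omega F_0(45)$ has a submodule $P(6_0)/6_0$ with quotient $15_0$.
\end{itemize}
The images of $10'$ and $45'$ are the conjugates of the last two under the outer automorphism. Scott modules and all these simple modules are defined over $k$, so the statements hold over $k$.

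Take $I=\{k,7_0,15_0,15_0^*\}$, with idempotent $e$. Then
\[
F_0(45)e\cong\Omega^{-2}(6_0),\qquad F_0(10)e\cong\Omega^{-1}U(3_0,6_0).
\]
Lemma~\ref{tilt} with $n=2$ makes the images of $45$ and $45'$ simple. It turns $F_0(10)e$ into $\Omega U(3_0,6_0)$. Now add the two new simple images to $I$. Over the smaller corner, which has vertices $3_0$ and $3_0^*$, this module becomes $\Omega(3_0)$. The same holds for $10'$ and $3_0^*$. So Lemma~\ref{tilt} with $n=-1$ makes all the images simple. Hence $F_0$ is liftable, and Lemma~\ref{splendid}(ii) gives (i).

By (F2), $M_0$ extends to the diagonal subgroup of index $2$ in $\Aut(\M_{12})\times H$. Induce this extension to the whole group. We obtain a trivial source bimodule with vertex $\Delta P$. It induces a stable equivalence $\tilde F_0$ of Morita type which commutes with restriction to the simple groups \cite{Mar96}.

Restriction shows that $\tilde F_0$ sends the five simple modules of dimensions $1,1,34,34,30$ to $k,k',7,7',30$, in some order. For the corner of these five, it also shows that
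\[
\tilde F_0(90)e\cong\Omega^{-2}(12),\qquad \tilde F_0(20)e\cong\Omega^{-1}U(6,12).
\]
The same two applications of Lemma~\ref{tilt} show that $\tilde F_0$ is liftable. This completes (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Fusion}]
We may assume that $O_{3'}(G)=1$. The fusion system has no strongly closed subgroup other than $1$ and $P$. So $G$ is almost simple, and its socle $S$ contains $P$. As $|G:S|$ is prime to $3$, exactly two maximal subgroups of $P$ are radical in $S$.

By the classification of the finite simple groups (see \cite{Usa01,NU09,RV04}), $S$ is one of
\begin{gather*}
\SL_3(3),\ \M_{12},\ \M_{24},\ \He;\qquad \mathrm{PSU}_3(3),\ G_2(q),\ {\sf J}_2;\\
{}^2F_4(q)',\ {\sf Ru},\ {\sf J}_4 .
\end{gather*}
In these three families the number of radical maximal subgroups of $P$ is $2$, $0$ and $4$, respectively. So $S$ lies in the first family, and $G$ is one of the groups in Theorem~\ref{Main}. It belongs to list (i) or list (ii) according as the outer automiser of $P$ has order $4$ or $8$.
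\end{proof}

\begin{proof}[Proof of Corollary~\ref{HH}]
Two-sided tilting complexes preserve the Gerstenhaber structure of Hochschild cohomology \cite{Kel04}. A Rickard equivalence over $\mathbb Z_3$ induces a perfect isometry, and this commutes with the Galois action by \cite[Theorem 1.3]{KL18}.
\end{proof}

\end{document}
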